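# A short proof that the Vlasov–Poisson potential–density map is invertible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Bouëdec recently proved that, in analytic spaces, the density of a Vlasov–Poisson plasma determines the external force, and that every compatible positive density is produced for a short time by some external potential. We derive both statements from one contraction estimate. The proof uses only characteristics, Fourier series and Banach's fixed point theorem. It needs no regularity in the velocity variable.

## 1. Introduction

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure, and let $f^0\ge0$ have mass 1 on $\mathbb T^d\times\mathbb R^d$. We consider

$$\partial_tf+v\cdot\nabla_xf+\nabla(V+V^{\rm ext})\cdot\nabla_vf=0,\qquad -\Delta V=\int f\,dv-1,\qquad f(0)=f^0. \tag{1}$$

The *density* of $f$ is $\int f\,dv$. Time-dependent density functional theory [RG, Ma] rests on inverting the map from $\nabla V^{\rm ext}$ to the density.

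### Known results

Write $\|h\|_{\lambda,s}=\|e^{\lambda\langle\nabla\rangle}h\|_{H^s}$ and $\|f\|_{M,\lambda,s}^2=\sum_{|\alpha|\le M}\|v^\alpha f\|_{\lambda,s}^2$, where $\nabla=\nabla_{x,v}$ in the second norm. Fix $\lambda_0>0$ and an integer $M>d/2+2$. Le Bouëdec's invertibility theorem [LB] has two halves.

**(I) Injectivity** ($s\ge d+2$). Let $(f_j,V_j^{\rm ext})$, $j=1,2$, solve (1) on $[0,T]$, with $\|f_j(t)\|_{M,\lambda_0,s}$ and $\|V_j^{\rm ext}(t)\|_{\lambda_0,s}$ bounded. If both have the same density $\varrho$ and $\inf\varrho>0$, then $\nabla V_1^{\rm ext}=\nabla V_2^{\rm ext}$ on $[0,T]$.

**(S) Surjectivity** ($s\ge1+d/2$). Let $\|f^0\|_{M,\lambda_0,s}<\infty$, let $\|\varrho(t)\|_{\lambda_0,s}$ and $\|\partial_t^2\varrho(t)\|_{\lambda_0,s}$ be bounded on $[0,T]$, and assume

$$\inf\varrho>0,\qquad\int\varrho(t)\,dx=1,\qquad\varrho(0)=\int f^0dv,\qquad\partial_t\varrho(0)=-\nabla\cdot\int vf^0dv. \tag{2}$$

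Then for each $\gamma\in(0,1)$ there are $\lambda_0'\in(0,\lambda_0]$, $c>\lambda_0$, $C>0$ and $V^{\rm ext}$ such that (1) has a solution with density $\varrho$, and

$$\|V^{\rm ext}(t)\|_{\lambda,s}\le C,\qquad\|\nabla V^{\rm ext}(t)\|_{\lambda,s}\le C(\lambda_0'-\lambda-ct)^{-\gamma}, \tag{3}$$

for $0\le\lambda<\lambda_0'$ and $0<t<\min\{T,(\lambda_0'-\lambda)/c\}$.

The mass condition in (2) is implicit in [LB]: without it the Poisson equation has no solution.

To my knowledge, [LB] contains the only proof of (I) and (S). The case $\varrho\equiv1$ is the kinetic incompressible Euler equation, whose analytic solutions were constructed in [Gr, BFJJ, GN]. The quantum analogue was proved independently in [LLO] by a Cauchy–Kovalevskaya method.

### What is new

For a function $h(t,x)$ on a time interval, and a radius $\mu\ge0$ that may depend on $t$, put

$$|h|_\mu=\sum_{k\in\mathbb Z^d}\ \sup_t\ e^{\mu(t)|k|}\,|\hat h_k(t)|.$$

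Vectors and matrices carry the Euclidean norm. Suprema in $t$ are essential suprema, and potentials that agree for almost every $t$ are identified.

Call $h$ *analytic* if $|h|_\mu<\infty$ for some constant $\mu>0$. This requires no regularity in $t$. Call $g(x,v)$ *admissible* if, for some $\mu>0$,

$$\int(1+|v|)^2\,|g(\cdot,v)|_\mu\,dv<\infty .$$

**Theorem 1.** *Let $f^0$ be admissible, and let $\varrho$ be analytic on $[0,T]$ with $\inf\varrho>0$.*

*(a) If $\partial_t^2\varrho$ is analytic and (2) holds, there are $\tau>0$ and an analytic $V^{\rm ext}$ on $[0,\tau]$ for which (1) has a solution with density $\varrho$.*

*(b) Let $f_1,f_2$ solve (1) on $[0,T]$ with analytic potentials $V_1^{\rm ext},V_2^{\rm ext}$, and let both have density $\varrho$. Then $\nabla V_1^{\rm ext}=\nabla V_2^{\rm ext}$ on $[0,\tau]$ for some $\tau>0$. If $f_1(t)$ is admissible for every $t<T$, they agree on all of $[0,T]$.*

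Theorem 1 contains (I) and (S), as Section 5 checks. It also allows data that are merely integrable in $v$, with two moments.

The main contribution is the proof. The argument in [LB] uses weighted analytic norms in $(x,v)$ and has four parts:

- a commutator estimate built on Sobolev elliptic regularity;
- a four-term energy estimate for (I);
- a separate Caflisch-type iteration over a scale of spaces for (S);
- Nirenberg's abstract Cauchy–Kovalevskaya theorem, to identify the density.

Here we group the particles by their initial velocity. This removes $\nabla_v$ from the problem, and every nonlinear term becomes one $x$-derivative of a product. In a suitable Banach algebra, time integration absorbs that derivative with a small constant. Two short lemmas then show that the potential is the fixed point of an ordinary contraction, which gives existence and uniqueness together.

The ingredients have known sources. Writing a Vlasov solution as a superposition of pressureless fluids goes back to Zakharov, Brenier and Grenier; see [Gr, BEH]. The norm is Chemin's [Ch]. Lemma 3 applies the Combes–Thomas argument [CT] to a Neumann series. The force-balance identity (5) is also the starting point of [LB], and iterating on the potential was proposed in the quantum case in [RvL].

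## 2. Preliminaries

### Characteristics

Since $\varrho$ is prescribed, $V=(-\Delta)^{-1}(\varrho-1)$ is a known analytic function. We therefore take the total potential $U=V+V^{\rm ext}$ as the unknown, normalized to have mean zero.

If $\nabla U$ is bounded and uniformly Lipschitz in $x$, the linear equation $\partial_tf+v\cdot\nabla_xf+\nabla U\cdot\nabla_vf=0$ has a unique weak solution with datum $f^0$. It is the push-forward of $f^0$ by the volume-preserving flow $(X,\dot X)(t,x,v)$, where

$$\ddot X=\nabla U(t,X),\qquad X(0)=x,\qquad\dot X(0)=v.$$

Its moments $\rho[U]=\int f\,dv$ and $K[U]=\int v\otimes v\,f\,dv$ satisfy, for smooth $\phi(x)$,

$$\int\phi\,\rho[U]\,dx=\iint\phi(X)f^0\,dx\,dv,\qquad\int\phi\,K[U]\,dx=\iint\phi(X)\,\dot X\otimes\dot X\,f^0\,dx\,dv. \tag{4}$$

Since $\dot X-v$ is bounded and $f^0$ has two moments, we may differentiate the first formula twice in $t$. This gives

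$$\partial_t^2\rho[U]+\nabla\cdot(\rho[U]\nabla U)=\nabla^2:K[U]. \tag{5}$$

It also shows that $\rho[U]$ and $\partial_t\rho[U]$ have the initial values listed in (2).

### The norm

Given $\sigma,\varepsilon>0$, we work on $[0,\tau]$ with

$$\tau=\varepsilon\sigma,\qquad\kappa(t)=2\sigma-t/\varepsilon\in[\sigma,2\sigma],\qquad\|h\|=|h|_\kappa.$$

The real functions of finite norm form a Banach space. Since $e^{\kappa|k|}\le e^{\kappa|l|}e^{\kappa|k-l|}$, we have

$$\|gh\|\le\|g\|\,\|h\|, \tag{6}$$

and likewise for dot and tensor products.

For $v\in\mathbb R^d$, the solution of $(\partial_t+v\cdot\nabla)g=h$ with $g(0)=0$ is

$$I_vh(t,x)=\int_0^th\big(t',x-(t-t')v\big)\,dt'.$$

Translations do not change the moduli of Fourier coefficients, so

$$e^{\kappa(t)|k|}\,|\widehat{I_vh}_k(t)|\le\int_0^te^{-(t-t')|k|/\varepsilon}\,dt'\ \cdot\ \sup_{t'}e^{\kappa(t')|k|}|\hat h_k(t')|.$$

The integral is at most $\min(\tau,\varepsilon/|k|)$. Hence, uniformly in $v$,

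$$\|I_vh\|\le\tau\|h\|,\qquad\|\nabla I_vh\|\le\varepsilon\|h\|. \tag{7}$$

The second bound also holds with a divergence in place of the gradient. We used only $\kappa\ge0$ and $\kappa'=-1/\varepsilon$, so (6) and (7) hold for the norm $|\cdot|_{\kappa-\sigma}$ as well.

## 3. Two lemmas

The first lemma says that $K[U]$ depends weakly on $U$ for short times.

**Lemma 2.** *Suppose $A=\int(1+|v|)^2|f^0(\cdot,v)|_{2\sigma}\,dv<\infty$ and $\varepsilon(R+1)\le\frac12$. For potentials in the ball $\|U\|\le R$,*

$$\|\rho[U]\|\le2A,\qquad\|K[U]\|\le2A,\qquad\|K[U_1]-K[U_2]\|\le12\varepsilon A\,\|U_1-U_2\|.$$

*Proof.* Fix $v$ with $F=|f^0(\cdot,v)|_{2\sigma}<\infty$. We describe the particles with initial velocity $v$ as a fluid with density $n(t,x)$ and velocity $w=v+u(t,x)$, by solving

$$u=\nabla I_v\big(U-\tfrac12\,u\cdot u\big),\qquad n=f^0(x-tv,v)-\nabla\cdot I_v(nu). \tag{8}$$

By (6) and (7), the first right side maps the ball $\|u\|\le1$ into itself, with Lipschitz constant $\varepsilon\le\frac12$. Given its fixed point $u$, the second right side is affine in $n$, with Lipschitz constant at most $\frac12$. So (8) has a solution with

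$$\|u\|\le1,\qquad\|n\|\le2F.$$

Let $\delta$ denote the difference between the quantities attached to $U_1$ and $U_2$. Subtracting the equations gives

$$\|\delta u\|\le\varepsilon\|\delta U\|+\tfrac12\|\delta u\|,\qquad\|\delta n\|\le F\|\delta u\|+\tfrac12\|\delta n\|.$$

Thus $\|\delta u\|\le2\varepsilon\|\delta U\|$ and $\|\delta n\|\le4\varepsilon F\|\delta U\|$. Since $\|w\|\le1+|v|$, (6) yields

$$\|n\,w\otimes w\|\le2F(1+|v|)^2,\qquad\|\delta(n\,w\otimes w)\|\le12\varepsilon F(1+|v|)^2\|\delta U\|. \tag{9}$$

It remains to identify this fluid with the particles. By (8), $n$ and $w$ are smooth in $x$ and Lipschitz in $t$. Also $u$ is a gradient, so $\frac12\nabla(u\cdot u)=(u\cdot\nabla)u$. Therefore (8) says

$$\partial_tw+(w\cdot\nabla)w=\nabla U,\qquad\partial_tn+\nabla\cdot(nw)=0,\qquad w(0)=v,\qquad n(0)=f^0(\cdot,v).$$

By the first equation, the integral curves $\dot Y=w(t,Y)$ satisfy $\ddot Y=\nabla U(t,Y)$ and $\dot Y(0)=v$. They are therefore the characteristics $X(t,\cdot,v)$. By the second equation, $n(t)$ is the push-forward of $f^0(\cdot,v)$ along these curves. So (4) becomes

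$$\rho[U]=\int n\,dv,\qquad K[U]=\int n\,w\otimes w\,dv.$$

The description by characteristics also shows that the integrands are measurable in $v$. Integrating $\|n\|\le2F$ and (9) over $v$ proves the lemma. ∎

The second lemma says that solving (5) for the potential loses nothing in our norm.

**Lemma 3.** *Suppose $\varrho\ge m>0$ and $|\varrho|_\mu\le b$ for a constant $\mu>0$, and take $\sigma=\mu m/(6b)$. For each matrix field $S$ with $\|S\|<\infty$, the equation*

$$\nabla\cdot(\varrho\nabla W)=\nabla^2:S$$

*has, at almost every time, a unique mean-zero solution $W=GS$ in $H^1(\mathbb T^d)$. Moreover $\|GS\|\le B\|S\|$, where*

$$B=\frac2m\sum_{k\in\mathbb Z^d}(1+|k|)e^{-\sigma|k|}$$

*does not depend on $\varepsilon$.*

*Proof.* Fix $t$. Let $\Pi$ be the orthogonal projection of $L^2$ vector fields onto gradients; it is a Fourier multiplier. Put $a=1-\varrho/b$, so that $0\le a\le1-m/b$. The equation is equivalent to $\nabla W=\Pi(a\nabla W)+b^{-1}\Pi(\nabla\cdot S)$. Its unique solution is

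$$\nabla W=P(\nabla\cdot S),\qquad P=\frac1b\sum_{j\ge0}(\Pi a)^j\,\Pi,$$

where the series converges in operator norm on $L^2$.

We show that the Fourier matrix of $P$ decays away from the diagonal. For $y\in\mathbb R^d$ with $|y|\le3\sigma$, and $|g|_\mu<\infty$, write $g_y=g(\cdot+iy)$. This operation multiplies $\hat g_k$ by $e^{-k\cdot y}$, commutes with $\Pi$, and respects products. By convexity of the exponential,

$$|a_y-a|\le\frac1b\sum_k(e^{3\sigma|k|}-1)|\hat\varrho_k|\le\frac{3\sigma}{\mu}=\frac m{2b},\qquad\text{so}\qquad|a_y|\le1-\frac m{2b}.$$

For a single mode $H=he^{il\cdot x}$ with $h\in\mathbb C^d$, it follows that

$$e^{-k\cdot y}\,|\widehat{PH}_k|\le\frac1b\sum_{j\ge0}\big\|(\Pi a_y)^j\Pi H_y\big\|_{L^2}\le\frac2m\,e^{-l\cdot y}|h|.$$

Choosing $y$ of length $3\sigma$ in the direction of $l-k$ gives $|\widehat{PH}_k|\le\frac2me^{-3\sigma|k-l|}|h|$. Summing over the modes of $\nabla\cdot S$, we get

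$$|k|\,|\hat W_k|\le\frac2m\sum_le^{-3\sigma|k-l|}\,|l|\,|\hat S_l|.$$

For $k\ne0$ we have $|l|\le|k|(1+|k-l|)$. Since $\kappa\le2\sigma$, this gives

$$e^{\kappa|k|}|\hat W_k|\le\frac2m\sum_l(1+|k-l|)\,e^{-\sigma|k-l|}\ e^{\kappa|l|}|\hat S_l|.$$

Take the supremum in $t$ and sum over $k$. ∎

## 4. Proof of Theorem 1

Choose a constant $\mu>0$ for which all the analytic and admissible functions in the hypotheses, other than $f_1(t)$ for $t>0$, have finite norms. Take $\sigma$ and $B$ from Lemma 3. Since $2\sigma\le\mu$, the constant $A$ of Lemma 2 is finite. In each part we specify a radius $R$, and then fix $\varepsilon>0$ so that

$$\varepsilon(R+1)\le\tfrac12,\qquad12\varepsilon AB\le\tfrac12,\qquad\varepsilon\sigma\le T.$$

The two lemmas then give

$$\big\|G\big(K[U_1]-K[U_2]\big)\big\|\le\tfrac12\|U_1-U_2\|\qquad\text{whenever }\|U_1\|,\|U_2\|\le R. \tag{10}$$

**(a) Existence.** By (2), $\partial_t^2\varrho$ has mean zero. So $\partial_t^2\varrho=\nabla^2:Q$ with $Q=(\Delta^{-1}\partial_t^2\varrho)\,\mathrm{Id}$. Take $R=B(2A+|Q|_\mu)$. The map

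$$U\longmapsto G\big(K[U]-Q\big)$$

sends the ball $\|U\|\le R$ into itself by Lemmas 2 and 3, and it is a contraction by (10). Its fixed point $U$ is analytic and satisfies

$$\partial_t^2\varrho+\nabla\cdot(\varrho\nabla U)=\nabla^2:K[U].$$

Subtract this from (5). The difference $r=\rho[U]-\varrho$ satisfies $\partial_t^2r=-\nabla\cdot(r\nabla U)$, and $r(0)=\partial_tr(0)=0$ by (2). That is,

$$r=-I_0\,\nabla\cdot I_0(r\nabla U).$$

Since $|k|e^{-\sigma|k|}\le1/\sigma$, we have $|\nabla U|_{\kappa-\sigma}\le R/\sigma$. So (6) and (7) give

$$|r|_{\kappa-\sigma}\le\tau\varepsilon\,\frac R\sigma\,|r|_{\kappa-\sigma}=\varepsilon^2R\,|r|_{\kappa-\sigma}.$$

This norm is finite by Lemma 2, and $\varepsilon^2R<1$. Hence $\rho[U]=\varrho$, and $V^{\rm ext}=U-V$ is the required potential.

**(b) Uniqueness.** Let $U_1,U_2$ be the two mean-zero total potentials, and take $R=\max_j|U_j|_\mu$. Since $\rho[U_1]=\rho[U_2]=\varrho$, subtracting the two identities (5) gives

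$$U_1-U_2=G\big(K[U_1]-K[U_2]\big).$$

By (10), $U_1=U_2$ on $[0,\tau]$.

Now let $t_0\le T$ be maximal such that $U_1=U_2$ on $[0,t_0]$. The characteristics agree up to time $t_0$, so $f_1(t_0)=f_2(t_0)$. If $t_0<T$ and $f_1(t_0)$ is admissible, the local statement applied from time $t_0$ contradicts maximality. ∎

## 5. Theorem 1 contains (I) and (S)

A bound on $\|h(t)\|_{\lambda_0,s}$ gives $|\hat h_k(t)|\le Ce^{-\lambda_0|k|}$, so $h$ is analytic in our sense.

Next, let $\hat g_k(v)$ be the Fourier coefficients of $g(x,v)$ in $x$. Since $M-2>d/2$, the Cauchy–Schwarz inequality and Plancherel's theorem in $v$ give

$$\int(1+|v|)^2|\hat g_k(v)|\,dv\le C\big\|(1+|v|)^M\hat g_k\big\|_{L^2_v}\le C'e^{-\lambda_0|k|}\,\|g\|_{M,\lambda_0,s}.$$

So $f^0$ is admissible in both (I) and (S). In (I), the same bound shows that every $f_1(t)$ is admissible and that $\varrho$ is analytic.

Thus (I) follows from Theorem 1(b). If the two solutions satisfy (1) classically, the conclusion holds at every time. Indeed, $f_1=f_2$ gives $\nabla(U_1-U_2)\cdot\nabla_vf_1=0$, and integrating against $v$ gives $\varrho\,\nabla(U_1-U_2)=0$.

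For (S), the proof of Theorem 1(a) gives $|V^{\rm ext}|_\sigma<\infty$ on $[0,\tau]$. Hence

$$\|V^{\rm ext}(t)\|_{\lambda,s}+\|\nabla V^{\rm ext}(t)\|_{\lambda,s}\le C\qquad(0\le\lambda\le\sigma/2,\ \ 0\le t\le\tau).$$

Take any $c>\lambda_0$ and $\lambda_0'=\min(\lambda_0,\sigma/2,c\tau)$. Then (3) holds even with $\gamma=0$, and therefore for every $\gamma\in(0,1)$. This completes the proof of the invertibility theorem.

## 6. Two complements

Neither is used above.

### The Runge–Gross theorem

[LB] also proves injectivity for smooth potentials that are analytic in time, by an induction on the hierarchy of velocity moments, following [Ma]. Formula (4) gives a direct proof that uses no moments.

**Proposition 4.** *Let $f_1,f_2$ solve (1) with $V_j^{\rm ext}\in C^\infty([0,T]\times\mathbb T^d)$ and with the same density $\varrho$. Assume that $\nabla V$ is uniformly Lipschitz in $x$ and that $\varrho(0)>0$ almost everywhere. Put $W=V_1^{\rm ext}-V_2^{\rm ext}$. Then $\partial_t^pW(0,\cdot)$ is constant for every $p\ge0$. If $W(\cdot,x)$ is real-analytic for each $x$, then $W$ depends only on $t$.*

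In [LB] the $f_j$ are smooth and satisfy $|v|^{p+1}|\nabla_x^pf_j|\le C_p(v)$ with $C_p\in L^1$, for all $p$. Splitting the $v$-integral at $|v|=1$ shows that all $x$-derivatives of $\varrho$ are then bounded. So our hypothesis on $V$ holds.

*Proof.* Assume the claim for all orders below $p$, and let $\phi=\partial_t^pW(0,\cdot)$. Then $\nabla W=t^p\nabla\phi/p!+O(t^{p+1})$. Lift the characteristics to $\mathbb R^d$ and put $D=X_1-X_2$. Uniformly in $(x,v)$,

$$\ddot D=\frac{t^p}{p!}\nabla\phi(X_1)+O(t^{p+1})+O(|D|),\qquad D(0)=\dot D(0)=0.$$

Grönwall's lemma gives $|D|\le Ct^{p+2}$. Inserting this bound back, we find $t^{-p-2}D\to\nabla\phi(x)/(p+2)!$ pointwise as $t\to0$. By the first formula in (4) and dominated convergence,

$$0=t^{-p-2}\iint\big(\phi(X_1)-\phi(X_2)\big)f^0\,dx\,dv\ \longrightarrow\ \frac1{(p+2)!}\int|\nabla\phi|^2\varrho(0)\,dx.$$

So $\phi$ is constant. In the time-analytic case, $t\mapsto W(t,x)-W(t,0)$ has zero Taylor series at $t=0$, and so it vanishes. ∎

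### Analyticity in $v$ is preserved

Although (S) does not assert it, the solution we construct from the data of (S) lies in the class used in (I), with a smaller radius.

**Proposition 5.** *If $\|f^0\|_{M,\lambda_0,0}<\infty$ and $U$ is analytic on $[0,\tau]$, there is $\lambda>0$ such that $\sup_{t\le\tau}\|f(t)\|_{M,\lambda,s}<\infty$ for every $s$.*

*Proof.* Let $\Omega_\eta$ be the complex tube $|\operatorname{Im}(x,v)|<\eta$. For $g$ holomorphic on it, put $N_\eta(g)^2=\int_{\Omega_\eta}(1+|v|)^{2M}|g|^2$. Plancherel's theorem on horizontal slices gives $N_\eta(g)\le C\|g\|_{M,\eta,0}$, and $\|g\|_{M,\lambda,s}\le CN_\eta(g)$ for $\lambda<\eta$.

Choose $\eta\le\lambda_0$ so small that, on $\Omega_\eta$, the force $\nabla U$ is bounded and the field $(v,\nabla U)$ is holomorphic and $L$-Lipschitz for some $L$. The field is real at real points, so $|\operatorname{Im}\dot z|\le L|\operatorname{Im}z|$ along its trajectories. With $\eta'=\eta e^{-L\tau}$, the backward flow therefore maps $\Omega_{\eta'}$ holomorphically and injectively into $\Omega_\eta$. It has Jacobian 1 and changes $v$ by a bounded amount. A change of variables gives $N_{\eta'}(f(t))\le CN_\eta(f^0)$. ∎
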